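\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kos}{\mathbf{K}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\anear}{\alpha_{\mathrm{near}}}
\newcommand{\afar}{\alpha_{\mathrm{far}}}
\newcommand{\cells}[2]{\foreach \x/\y in {#2}{\draw[fill=#1] (\x,\y) rectangle ++(1,1);}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
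\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Betti numbers of simple thin polyominoes]{Graded Betti numbers and level property of simple thin polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all graded Betti numbers of the coordinate ring $K[\cP]$ of an arbitrary simple thin polyomino $\cP$. They are given by an explicit subtraction-free recursion with one step for each cell. In particular they do not depend on the field, and they can be computed in polynomial time. From the recursion we obtain the classification of the simple thin polyominoes whose coordinate ring is level, which was known for path polyominoes. The rook complex of $\cP$ determines whether $K[\cP]$ is level, but it does not determine the Cohen-Macaulay type.
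\end{abstract}

\maketitle

\section{Introduction}

\noindent Finding the syzygies of an ideal of minors is a classical problem of Commutative Algebra. For a generic matrix it was solved by Eagon and Northcott for maximal minors \cite{EN}, and by Lascoux for minors of every size in characteristic zero \cite{Lascoux}. Much less is known for ideals generated by only some of the minors. A large family of these was introduced by Qureshi \cite{Qureshi}, who attached to a polyomino $\cP$ the ideal $I_\cP$ of its inner $2$-minors and the coordinate ring $K[\cP]$. The aim of the theory is to read the invariants of $K[\cP]$ from the shape of $\cP$; see \cite{survey} for a survey. When $\cP$ is simple, that is, without holes, $K[\cP]$ is a normal Cohen-Macaulay domain (\cite{HQS}, \cite{HM}, \cite{QSS}).

The Hilbert series of $K[\cP]$ has been studied through rook theory. Rinaldo and Romeo \cite{RR} proved that the $h$-polynomial of $K[\cP]$ is the rook polynomial of $\cP$ when $\cP$ is simple and thin, where thin means that $\cP$ contains no $2\times 2$ square. Beyond the thin case one uses the switching rook polynomial. It equals the $h$-polynomial for parallelogram polyominoes \cite{QRR} and for frame polyominoes, by work of Jahangir and Navarra \cite{JN}, who conjectured the equality in general. Further classes are treated in \cite{NQR} and \cite{WG}.

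The Hilbert series records only alternating sums of graded Betti numbers, and the results on the Betti numbers themselves mostly concern the border of the Betti table. Ene, Herzog and Hibi \cite{EHH} classified the convex polyominoes whose ideal is linearly related or has a linear resolution. The Gorenstein simple thin polyominoes are classified in \cite{RR}. Rinaldo, Romeo and Sarkar \cite{RRS} classified the path polyominoes with a level coordinate ring. They treated the simple thin polyominoes of rank at most ten by computer, and left the general simple thin case open.

In this paper we determine the whole Betti table of every simple thin polyomino. Section 2 fixes the notation. In Section 3 we attach a polynomial to each oriented edge of $\cP$, by a local rule which is applied once at every cell. Our main result, Theorem \ref{thm:betti}, expresses the graded Betti numbers of $K[\cP]$ through the two polynomials of any inner edge. It follows that they are independent of $K$ and computable in polynomial time (Corollary \ref{cor:field}). The proof is inspired by the geometric technique of Kempf, Lascoux and Weyman \cite{Weyman}. In place of a vector bundle we use a fibre product of small resolutions of quadric cones, one for each cell. We push the Koszul complex forward one cell at a time, and the key point is that only a short list of objects can appear.

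In Section 4 we study the last column of the Betti table. The maximal blocks of $\cP$ without single cells are arranged in chains. Theorem \ref{thm:level} states that $K[\cP]$ is level if and only if the sequence of the lengths of the blocks in each chain has one of the forms
\[
(a),\qquad (a,2,b),\qquad (a,3,b),\qquad (a,2,2m,2,b).
\]
Hence the level property depends only on the rook complex. The Betti numbers do not, and neither does the Cohen-Macaulay type (Example \ref{exa:SU}).

We do not treat polyominoes which have holes or are not thin, so we obtain no new case of the conjecture of \cite{JN}. Some restriction is necessary for a formula independent of the field: by Hashimoto \cite{Hashimoto}, the Betti numbers of the square with $4\times 4$ cells depend on the characteristic.

\section{Polyominoes and polyomino ideals}

\noindent A \emph{cell} is a unit square with vertices in $\ZZ^2$, and two cells are \emph{adjacent} if they share an edge. A \emph{polyomino} $\cP$ is a finite non-empty set of cells which is connected under adjacency. Its \emph{rank} is the number of its cells, and $V(\cP)$ is the set of their vertices. We call $\cP$ \emph{simple} if the cells not in $\cP$ are connected under adjacency, and \emph{thin} if no four cells of $\cP$ share a vertex. A \emph{block} will always mean a maximal horizontal or vertical row of at least two consecutive cells of $\cP$. Its \emph{length} is the number of its cells. A cell is \emph{single} if it lies in only one block.

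Let $K$ be a field and $S=K[x_v: v\in V(\cP)]$. A rectangle which is a union of cells of $\cP$, with pairs of opposite corners $a,b$ and $c,d$, gives the \emph{inner $2$-minor} $x_ax_b-x_cx_d$. These binomials generate the \emph{polyomino ideal} $I_\cP$, and $K[\cP]=S/I_\cP$.

\begin{thm}[\cite{HQS}, \cite{HM}, \cite{QSS}]\label{thm:known}
If $\cP$ is a simple polyomino of rank $n$, then $K[\cP]$ is a normal Cohen-Macaulay domain of dimension $|V(\cP)|-n$.
\end{thm}

Put $\beta_{i,k}=\dim_K\Tor_i^S(K[\cP],K)_k$. The \emph{Betti polynomial} of $\cP$ is
\[
B_\cP(t,w)=\sum_{i,j}\beta_{i,i+j}\,t^iw^j ,
\]
so $t$ marks the columns and $w$ the rows of the Betti table. Let $\cP$ be simple of rank $n$. Then $B_\cP$ has degree $n$ in $t$, and $B_\cP(-x,x)=(1-x)^nh(x)$, where $h$ is the $h$-polynomial of $K[\cP]$. The \emph{Cohen-Macaulay type} is $\sum_k\beta_{n,k}$. The ring $K[\cP]$ is \emph{level} if $\beta_{n,k}\ne0$ for only one $k$.

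\begin{lemma}\label{lem:tree}
Let $\cP$ be a simple thin polyomino. The adjacency graph of its cells is a tree, and the cells containing a given vertex form a subtree.
\end{lemma}

\begin{proof}
A cycle gives a simple closed curve through the centres of its cells. Since $\cP$ is simple, all the cells inside the curve belong to $\cP$. The curve encloses a point of $\ZZ^2$, and the four cells at that point are in $\cP$. This contradicts thinness.

The second claim can fail only if exactly two cells of $\cP$ contain a vertex $v$ and they are not adjacent. Join their centres by a path of cells in $\cP$, and close it up through $v$. The resulting curve separates the other two cells at $v$, so $\cP$ is not simple.
\end{proof}

From now on $\cP$ is a simple thin polyomino of rank $n\geq 2$. An \emph{oriented edge} $e$ is an edge of a cell of $\cP$, with the crossing direction which points out of that cell. It is \emph{terminal} if the cell $C$ ahead of it is not in $\cP$, and \emph{inner} otherwise. For an inner $e$ we write $\bar e$ for the opposite orientation, and we label the vertices of $C$ as in Figure \ref{fig:cell}. We call $e=\{v_{00},v_{10}\}$ the \emph{back} of $C$, $f=\{v_{01},v_{11}\}$ its \emph{front}, and $a_i=\{v_{i0},v_{i1}\}$ its \emph{sides}. The last three edges are oriented out of $C$.

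\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[dashed] (0,0)--(-1,0)--(-1,1)--(0,1);
\draw[fill=gray!20] (0,0) rectangle (1,1);
\node at (0.55,0.5) {$C$};
\draw[->] (-0.15,0.5) node[left]{$e$}--(0.15,0.5);
\draw[->] (0.85,0.5)--(1.15,0.5) node[right]{$f$};
\draw[->] (0.5,0.15)--(0.5,-0.15) node[below]{$a_0$};
\draw[->] (0.5,0.85)--(0.5,1.15) node[above]{$a_1$};
\node[below] at (0,0) {$v_{00}$};
\node[above] at (0,1) {$v_{10}$};
\node[below right] at (1,0) {$v_{01}$};
\node[above right] at (1,1) {$v_{11}$};
\end{tikzpicture}
\caption{The cell ahead of an inner edge $e$.}
\label{fig:cell}
\end{figure}

Put $\cP_e=\emptyset$ if $e$ is terminal, and $\cP_e=\{C\}\sqcup\cP_f\sqcup\cP_{a_0}\sqcup\cP_{a_1}$ otherwise. If we fix an inner edge $e$ as a \emph{root}, then $\cP=\cP_e\sqcup\cP_{\bar e}$, and so every cell receives a back and a front. By Lemma \ref{lem:tree},
\begin{equation}\label{eq:partition}
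V(\cP)\text{ is the disjoint union of the root and of the fronts of the $n$ cells.}
\end{equation}
Indeed, a vertex outside the root is on the front of the cell nearest to the root among those containing it, and on the back of the others. A vertex of the root is on the back of every cell containing it.

\section{The Betti polynomial of a simple thin polyomino}

\noindent We first describe the recursion, and then the geometry which proves it. Throughout the paper
\[
u=1+t .
\]

\begin{defn}\label{def:algebra}
The \emph{states} of an edge $e=\{v,v'\}$ are the symbols
\[
z^d,\quad \kappa z^d\quad(d\in\ZZ),\qquad \alpha_v,\quad\alpha_{v'} .
\]
Let $\cA_e$ be the commutative $\ZZ[t^{\pm1},w^{\pm1}]$-algebra which has the states as a basis, and whose product is determined by $z^az^b=z^{a+b}$ and
\begin{equation}\label{eq:relations}
\kappa^2=(1+tz^{-1})\kappa,\qquad z\alpha_v=\alpha_v,\qquad \kappa\alpha_v=u\alpha_v,\qquad
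\alpha_v^2=\Big(1+\frac tw\Big)\alpha_v,\qquad \alpha_v\alpha_{v'}=0,
\end{equation}
with the same relations for $v'$. The states $z^d,\alpha_v,\alpha_{v'}$ are called \emph{plain}. Put $h_d=1-d$ for $d\le1$ and $h_d=(d-1)w/t$ for $d\geq1$. The \emph{evaluation} is the linear map given by
\[
\ev(z^d)=h_d+t\,h_{d+1},\qquad \ev(\kappa z^d)=u^2h_d,\qquad \ev(\alpha_v)=\ev(\alpha_{v'})=u .
\]
\end{defn}

Consider a cell as in Figure \ref{fig:cell}. We identify $\cA_f$ with $\cA_e$ by translation, and write $\alpha_i$ for the state of $v_{i0}$ or $v_{i1}$. We also identify $\cA_{a_0}$ with $\cA_{a_1}$ by translation. There we write $\anear$ for the state of the endpoint on $e$, and $\afar$ for the state of the endpoint on $f$.

\begin{defn}\label{def:F}
Let $\kappa^{\varepsilon}g$, $\kappa^{\varepsilon_0}g_0$, $\kappa^{\varepsilon_1}g_1$ be states of $f,a_0,a_1$, with $g,g_0,g_1$ plain, and put $c=\varepsilon_0+\varepsilon_1$. We define
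\[
\Phi(\kappa^{\varepsilon}g;\ \kappa^{\varepsilon_0}g_0,\ \kappa^{\varepsilon_1}g_1)=
\begin{cases}
u^c\,g\cdot T_c(g_0g_1)&\text{if }\varepsilon=0,\\
u^2\,g\cdot T_*(g_0g_1)&\text{if }\varepsilon=1\text{ and }c=0,
\end{cases}
\]
where $T_0,T_1,T_2,T_*$ are the linear maps with values in $\cA_e$ given in Table \ref{tab:T}. We extend $\Phi$ by linearity in each argument, and we set
\[
F_e=1\ \text{ if $e$ is terminal},\qquad F_e=\Phi(F_f;F_{a_0},F_{a_1})\ \text{ if $e$ is inner}.
\]
\end{defn}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
\toprule
 &$T_0$&$T_1$&$T_2$&$T_*$\\
\midrule
$z^{-m}$, $m\ge1$&$2u+(m-1)u^2+tz\kappa$&$u+mu^2+tz\kappa$&$(m+1)u^2+tz\kappa$&$1+m\kappa$\\
$1$&$1+tz$&$u+tz\kappa$&$u^2+tz\kappa$&$1$\\
$z$&$w(z^{-1}+t)$&$w\alpha_i$&$tz\kappa$&$wz^{-1}$\\
$z^d$, $d\geq2$&$\frac wt(R_d+2tu)$&$\frac wt(R_d+tu)$&$\frac wtR_d$&$wz^{-1}+\frac wt(d-1)\kappa$\\
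$\afar$&$u^2$&$u^2$&$u^2$&$1+tz^{-1}$\\
$\anear$&$(1+tz)\kappa$&$(1+tz)\kappa$&$(1+tz)\kappa$&$\kappa$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $R_d=\kappa+(d-2)u^2$. In $T_1(z)$, $i$ is the index with $\varepsilon_i=1$.}
\label{tab:T}
\end{table}

\begin{rmk}
The omitted case $\varepsilon=1$, $c\geq1$ never occurs. Since $T_0(1)$ and $T_*(1)$ do not involve $\kappa$, the symbol $\kappa$ can occur in $F_{a_i}$ only if the cell ahead of $a_i$ has a neighbour across one of its own sides. If $f$ is inner, such a neighbour completes a $2\times2$ square, either with the cell ahead of $f$ or with the cell behind $e$.
\end{rmk}

\begin{exa}\label{exa:F}
Consider a \emph{staircase}, a sequence of cells which moves alternately right and up. Let $F_k$ be the polynomial of an edge with $k$ cells ahead of it. Then $F_1=1+tz$, and $F_{k+1}$ is the image of $F_k$ under the linear map
\[
1\mapsto 1+tz,\qquad z\mapsto w(z^{-1}+t),\qquad z^{-1}\mapsto 2u+tz\kappa,\qquad z\kappa\mapsto uw\alpha,\qquad \alpha\mapsto u^2 .
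\]
Here $\alpha$ is always $\afar$ for the next cell. Thus $F_2=(1+tz)(1+twz^{-1})$, the polynomial $F_3$ has the term $t^2wz\kappa$, and $F_4$ has the term $t^2uw^2\alpha$.
\end{exa}

We now introduce the geometry. Betti numbers do not change under field extension, so we assume that $K$ is algebraically closed.

For an edge $e$ with variables $x_0,x_1$, let $Y_e\subset\Aff^2\times\PP^1$ be the blow-up of $\Aff^2$ at the origin. It is the total space of $\cO(-1)$. We write $x_i=\sigma p_i$, where $[p_0:p_1]\in\PP^1$ and $\sigma$ is the tautological section, which vanishes on the exceptional curve $E$.

For a cell $C$, let $Z_C\subset\Aff^4\times\PP^1\times\PP^1$ be the total space of $\cO(-1,-1)$. The variable of $v_{ij}$ is $x_{ij}=s\,p_iq_j$, where $s$ is the tautological section. There is a projection from $Z_C$ to the surface of each edge of $C$. On the pair $(\sigma,[p])$ these projections are
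\[
\pi_e:(sq_0,[p]),\qquad \pi_f:(sq_1,[p]),\qquad \pi_{a_i}:(sp_i,[q]).
\]
Over a small affine open subset $\Spec A$ of $Y_e$, the open subsets $U_0=\{q_0\neq0\}$ and $U_1=\{q_1\ne0\}$ of $Z_C$ are the spectra of
\begin{equation}\label{eq:charts}
A[q_1]\qquad\text{and}\qquad A[s,q_0]/(sq_0-\sigma).
\end{equation}
Hence $\pi_e$ is flat, and by symmetry so are the other projections.

Let $Z$ be the fibre product of all the $Z_C$ over the surfaces of the inner edges. By Lemma \ref{lem:tree}, each $x_v$ is a well-defined function on $Z$, and the resulting map $Z\to\Spec S$ is proper.

\begin{prop}\label{prop:Z}
We have $H^0(Z,\cO_Z)=K[\cP]$ and $H^i(Z,\cO_Z)=0$ for $i>0$.
\end{prop}

\begin{proof}
We build $Z$ from the surface of a root by attaching one cell at a time. We claim that at every stage the scheme is integral and normal. The new scheme is covered by the spectra of the rings \eqref{eq:charts}, where $A$ is now the ring of an affine open subset of the previous scheme. By induction $A$ is a normal domain. Moreover $\sigma\ne0$ in $A$, because the previous scheme has a point where all the variables equal $1$. The first ring in \eqref{eq:charts} is a normal domain. The second is the extended Rees algebra of the principal ideal $(\sigma)$, so it is a normal domain too. The charts overlap, and the claim follows.

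Let $G\subset(K^*)^{V(\cP)}$ be the subgroup on which the minors of the cells vanish. By \eqref{eq:partition} it is a torus of dimension $n+2$. It acts compatibly on all the $Z_C$ and $Y_e$, hence on $Z$. Both in $Z$ and in $\Spec K[\cP]$, the open set where no variable vanishes is $G$. By Theorem \ref{thm:known}, $Z\to\Spec K[\cP]$ is therefore a proper birational toric morphism of normal toric varieties. For any such morphism $\mu$ one has $\mu_*\cO=\cO$ and $R^i\mu_*\cO=0$ for $i>0$, in every characteristic (\cite[Chapter I, \S3]{KKMS}; see also \cite[\S3.5]{Fulton}).
\end{proof}

All our sheaves are graded: $x_v$, $\sigma$ and $s$ have degree $1$, while $p_i$ and $q_j$ have degree $0$. We work in the derived categories of graded quasi-coherent sheaves. We write $X\langle k\rangle$ for $X$ with its degrees raised by $k$, and $X[k]$ for $X$ with its homological degrees raised by $k$. We put
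\[
t^iw^jX=X\langle i+j\rangle[i].
\]
In particular $w/t$ is the shift $[-1]$.

For a homogeneous section $m$ of a line bundle $\mathcal M$, let $\Kos(m)$ be the complex $\mathcal M^{-1}\langle\deg m\rangle\to\cO$, in homological degrees $1$ and $0$. Koszul complexes on several sections are tensor products of these. If $m$ divides a section $m'$ of $\mathcal M'$, a change of basis gives
\begin{equation}\label{eq:redundant}
\Kos(m,m')\cong\Kos(m)\otimes\big(\cO\oplus(\mathcal M')^{-1}\langle\deg m'\rangle[1]\big).
\end{equation}
When $m'$ is a variable, the right side is $u\,\Kos(m)$.

On $Y=Y_e$ we interpret the states as the objects
\[
z=\cO(-1),\qquad \kappa=\Kos(\sigma)\cong\cO_E,\qquad \alpha_i=\Kos(p_i),
\]
where $\cO(-1)$ is pulled back from $\PP^1$. An element of $\cA_e$ with non-negative coefficients then denotes a direct sum of shifts of states. We abbreviate $\Kos=\Kos(x_0,x_1)$, and we write
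\[
X\approx X'\qquad\text{if}\qquad X\otimes\Kos\cong X'\otimes\Kos .
\]
This relation is compatible with shifts, direct sums and tensor products. Multiplication by $x_i$ is null-homotopic on $\Kos$. Hence a two-term complex of free $\cO_Y$-modules, whose matrix consists of linear forms in $x_0,x_1$, is equivalent to the same complex with zero differential. In particular $\Kos(x_i)\approx u$ and $\Kos\approx u^2$.

\begin{lemma}\label{lem:Y}
The following hold on $Y$.
\begin{enumerate}
\item The relations \eqref{eq:relations} hold up to $\approx$, and those without $\kappa$ are isomorphisms.
\item The direct image of $\Kos$ on $\PP^1$ is $\cO\oplus t\,\cO(-1)$.
\item For every state $X$ we have $R\Gamma(Y,X\otimes\Kos)\cong\ev(X)\cdot K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formulas for $\kappa^2$ and $\alpha_i^2$ are cases of \eqref{eq:redundant}. The section $p_{1-i}$ is invertible where $p_i=0$. This gives $\alpha_0\alpha_1=0$, $z\alpha_i\cong\alpha_i$, and $\kappa\alpha_i\cong\alpha_i\otimes\Kos(x_{1-i})\approx u\alpha_i$.

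(2) The projection is affine. In degree $k\geq0$ the direct image is the complex $\cO(k-2)\to\cO(k-1)^2\to\cO(k)$, with the negative twists omitted. It is $\cO$ for $k=0$, it is quasi-isomorphic to $\cO(-1)[1]$ for $k=1$, and it is exact for $k\geq2$.

(3) We have $R\Gamma(\PP^1,\cO(-d))\cong h_d\cdot K$. So the claim for $z^d$ follows from (2), and the claim for $\kappa z^d$ follows from \eqref{eq:redundant}. Finally, $\alpha_i$ is the structure sheaf of an affine line with coordinate $x_{1-i}$, on which $x_i=0$.
\end{proof}

The next proposition is the main computation.

\begin{prop}\label{prop:cell}
Let $X,X_0,X_1$ be states of $f,a_0,a_1$ for which $\Phi$ is defined. Then
\[
R\pi_{e*}\big(\pi_f^*X\otimes\pi_{a_0}^*X_0\otimes\pi_{a_1}^*X_1\otimes\Kos(x_{01},x_{11})\big)\approx\Phi(X;X_0,X_1).
\]
\end{prop}

\begin{proof}
We use the notation of Definition \ref{def:F}, and we put $\pi=\pi_e$ and $x_i=x_{i0}$. Since $\pi_f^*g=\pi^*g$, the factor $g$ comes out by the projection formula. By Lemma \ref{lem:Y}(1), the tensor product of $g_0$ and $g_1$ is the direct sum prescribed by $g_0g_1$. So we may replace it by one object $H$, which is $\cO(0,-d)$, or $\anear=\Kos(q_0)$, or $\afar=\Kos(q_1)$.

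The factor $\kappa$ pulls back to $\Kos(sq_1)$ from the front, and to $\Kos(sp_i)$ from $a_i$. Recall that $x_{i1}=sp_iq_1$. By \eqref{eq:redundant}, the product of these factors with $\Kos(x_{01},x_{11})$ is
\[
u^c\,\Kos(m_0,m_1)\ \text{ if }\varepsilon=0,\qquad u^2\,\Kos(sq_1)\ \text{ if }\varepsilon=1,\qquad\text{where } m_i=sp_iq_1^{1-\varepsilon_i}.
\]
It remains to prove that $R\pi_*(H\otimes\Kos(m_0,m_1))\approx T_c(H)$ and $R\pi_*(H\otimes\Kos(sq_1))\approx T_*(H)$.

\smallskip
\emph{Case 1: $H=\afar$.} The map $\pi$ identifies $\{q_1=0\}$ with $Y_e$. On this surface each $\Kos(m_i)$ is $\Kos(x_i)$ or has zero differential, which gives $u^2$. The complex $\Kos(sq_1)$ has zero differential, which gives $1+tz^{-1}$.

\smallskip
\emph{Case 2: $H=\anear$.} The surface $\{q_0=0\}$ is $Y_f$, and $\pi$ restricts to the projection $Y_f\to\PP^1=E\subset Y_e$. Here $q_1$ is invertible, so $\Kos(m_0,m_1)\cong\Kos(x_{01},x_{11})$. By Lemma \ref{lem:Y}(2) its direct image is $(1+tz)\kappa$. The direct image of $\Kos(sq_1)$ is $\kappa$.

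\smallskip
\emph{Case 3: $H=\cO(0,-d)$ and $\varepsilon=0$.} We compute $R\pi_*$ with the \v Cech complex of the cover $U_0,U_1$, which is affine over $Y_e$. The pull-backs of $\sigma,p_0,p_1$ do not involve $q_1$. Hence this complex splits over $\cO_{Y_e}$ according to the exponent $j\in\ZZ$ of $q_1$, where the Koszul generator of $m_i$ is given the exponent $1-\varepsilon_i$.

Fix $j$ and put $\delta=d+j$. Let $I\cong wz^{-1}$ be the ideal of $E$, with the convention $I^k=\cO$ for $k\le0$. The sections of $\cO(0,-d)$ on $U_0\cap U_1$ of exponent $j$ form a free $\cO_{Y_e}$-module with basis $q_0^{-\delta}q_1^j$. All of them extend to $U_0$ if $j\geq0$, and only $0$ does if $j<0$. Since $\sigma=sq_0$, those which extend to $U_1$ form the submodule $I^\delta$.

For the Koszul term indexed by $J\subseteq\{0,1\}$ the same description holds, with $j$ replaced by $j-\sum_{i\in J}(1-\varepsilon_i)$ and $\delta$ replaced by $\delta-|J|$. In these bases $m_i$ acts as $x_i$. Therefore, in exponent $j$:
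\begin{itemize}
\item the complex on $U_0\cap U_1$ is $\Kos=\Kos(x_0,x_1)$;
\item the complex on $U_0$ is the subcomplex $L_j$ spanned by the $J$ with $\sum_{i\in J}(1-\varepsilon_i)\le j$;
\item the complex on $U_1$ is the subcomplex $M=\big[I^{\delta-2}\langle2\rangle\to I^{\delta-1}\langle1\rangle^{\oplus2}\to I^\delta\big]$.
\end{itemize}
The $j$-th summand of the direct image is $D_j=\operatorname{Cone}(L_j\oplus M\to\Kos)[-1]$. We claim that, up to $\approx$, it is given by the following table, where $\Kos_{\le1}$ is $\Kos$ without its term in homological degree $2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
L_j&0&\cO&\Kos(x_i)&\Kos_{\leq1}&\Kos\\ \hline
\delta\le0&0&1&u&1+2t&u^2\\
\delta=1&\frac wt\kappa&wz^{-1}&w\alpha_i&tz&tz\kappa\\
\delta\geq2&\frac wtu^2&\frac wt(2t+t^2)&wu&wt&0
\end{array}
\]
If $\delta\le0$ then $M=\Kos$, so $D_j\cong L_j$. If $\delta\geq2$ then $M$ is a twist of the exact complex $\Kos(p_0,p_1)$, so $D_j\cong(\Kos/L_j)[-1]$. This gives the first and the last row.

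If $\delta=1$ then $\Kos/M=\cO_E$, so $D_j\cong\operatorname{Cone}(L_j\to\cO_E)[-1]$. For $L_j=0$ this is $\frac wt\kappa$. Otherwise it is $L_j$ with its term $\cO$ replaced by $I$. Under $I\cong wz^{-1}$, the map $x_i:\cO\langle1\rangle\to I$ becomes $p_i$, whose cokernel is $w\alpha_i$. The map $\cO\langle1\rangle^{\oplus 2}\to I$ is surjective with kernel $z\langle1\rangle$, and $\cO\langle2\rangle$ maps to this kernel by $\sigma$. This gives the middle row.

We have $L_j=0$ for $j<0$, while the sequence $L_0,L_1,L_2,\dots$ is
\[
\cO,\ \Kos_{\le1},\ \Kos,\dots\ \text{ if }c=0;\qquad
\Kos(x_i),\ \Kos,\ \Kos,\dots\ \text{ if }c=\varepsilon_i=1;\qquad
\Kos,\ \Kos,\ \Kos,\dots\ \text{ if }c=2 .
\]
Now add the first row over $j\le-d$, the middle row at $j=1-d$, and the last row over $j\geq2-d$. The sum is $T_c(z^d)$.

\smallskip
\emph{Case 4: $H=\cO(0,-d)$ and $\varepsilon=1$.} We argue as in Case 3. The complex on $U_0\cap U_1$ is now $\Kos(\sigma)=\kappa$. Its subcomplex $L_j$ is $0$, $\cO$ or $\Kos(\sigma)$, according as $j<0$, $j=0$ or $j>0$. The subcomplex $M=[z^{-1}I^{\delta-1}\langle1\rangle\to I^\delta]$ equals $\Kos(\sigma)$ for $\delta\le0$, and it is exact for $\delta\ge1$. So $D_j\cong L_j$ for $j\le-d$, and $D_j\cong(\Kos(\sigma)/L_j)[-1]$ for $j>-d$. The sum is $1+|d|\kappa$ if $d\le0$, and $wz^{-1}+\frac wt(d-1)\kappa$ if $d\geq1$. This is $T_*(z^d)$.
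\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:betti}
Let $\cP$ be a simple thin polyomino of rank at least two, and let $e$ be any inner edge of $\cP$. Over every field,
\[
B_\cP(t,w)=\ev(F_e\cdot F_{\bar e}).
\]
\end{thm}

\begin{proof}
Define an object $\cF_b$ on $Y_b$ for every oriented edge $b$. Put $\cF_b=\cO$ if $b$ is terminal. Otherwise let $f,a_0,a_1$ be the front and the sides of the cell ahead of $b$, and put
\[
\cF_b=R\pi_{b*}\big(\pi_f^*\cF_f\otimes\pi_{a_0}^*\cF_{a_0}\otimes\pi_{a_1}^*\cF_{a_1}\otimes\Kos(x_{01},x_{11})\big).
\]
We show by induction on $|\cP_b|$ that $\cF_b\approx F_b$. By the projection formula, $\cF_b\otimes\Kos$ is given by the same expression, with the Koszul complex on all four variables of the cell. This complex has the Koszul complex of each of $f,a_0,a_1$ as a tensor factor. So we may replace $\cF_f,\cF_{a_0},\cF_{a_1}$ by $F_f,F_{a_0},F_{a_1}$, one at a time, without changing $\cF_b\otimes\Kos$. Proposition \ref{prop:cell} completes the induction.

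By Proposition \ref{prop:Z}, $\Tor^S(K[\cP],K)$ is the homology of $R\Gamma(Z,\Kos(x_v:v\in V(\cP)))$. Take $e$ as the root. By \eqref{eq:partition}, this Koszul complex is the tensor product of the Koszul complexes of the root and of the fronts. We push it forward to $Y_e$, removing the cells one at a time from the leaves of the tree. All the projections are flat, so base change and the projection formula give
\[
R\Gamma\big(Z,\Kos(x_v:v\in V(\cP))\big)\cong R\Gamma(Y_e,\cF_e\otimes\cF_{\bar e}\otimes\Kos).
\]
By Lemma \ref{lem:Y}, the right side is $\ev(F_eF_{\bar e})\cdot K$.
\end{proof}

\begin{coro}\label{cor:field}
The graded Betti numbers of a simple thin polyomino do not depend on $K$. They can be computed in time polynomial in its rank $n$.
\end{coro}

\begin{proof}
The recursion does not involve $K$. In each $F_b$ the exponents of $t,w,z$ are $O(n)$ in absolute value, so there are $O(n^3)$ terms. The sum of the coefficients of $F_b$ is at most $O(n)$ times the product of the corresponding sums for the front and the sides. Hence the coefficients have $O(n\log n)$ digits.
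\end{proof}

The theorem includes the Hibi rings of the thin distributive lattices considered in \cite{HNQ}, since these are the coordinate rings of the thin parallelogram polyominoes.

\begin{exa}
Let $B_n$ be the Betti polynomial of the staircase of rank $n$, with $B_0=1$ and $B_1=1+tw$. For $n\geq2$ we have $B_n=\ev(F_{n-1}F_1)$. Solving the linear recursion of Example \ref{exa:F}, we find
\[
\sum_{n\geq0}B_nx^n=\frac{1+tw\,x+t(2+t)w\,x^2+t^2u^2w^2x^4}{1-x-t^2w\,x^2-2tuw\,x^3-t^2u^3w^2x^5}.
\]
For instance,
\begin{align*}
B_3&=1+(5t+5t^2)w+t^3w^2,\\
B_4&=1+(7t+8t^2)w+(3t^2+8t^3+3t^4)w^2,\\
B_5&=1+(9t+11t^2)w+(10t^2+26t^3+15t^4+t^5)w^2+t^5w^3 .
\end{align*}
We have $B_5(-x,x)=(1-x)^5(1+5x+6x^2+x^3)$, and the last factor is the rook polynomial, in agreement with \cite{RR}.
\end{exa}

Recall that the \emph{rook complex} of $\cP$ consists of the sets of cells no two of which lie in the same block.

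\begin{exa}\label{exa:SU}
The polyominoes $\cP$ and $\cP'$ of Figure \ref{fig:SU} have isomorphic rook complexes, hence the same Hilbert series. Let $e$ be the right edge of the central cell, oriented to the right. By Example \ref{exa:F}, $F_e$ has the term $t^2uw^2\alpha_v$, where $v$ is the upper endpoint of $e$. The polynomial $F_{\bar e}$ has the term $t^2u^2w^2\alpha_{v'}$, where $v'=v$ for $\cP$ and $v'\neq v$ for $\cP'$. All the other terms agree. Therefore
\[
B_\cP-B_{\cP'}=t^4(1+t)^4w^3(t+w).
\]
In particular the two Cohen-Macaulay types differ by one.
\end{exa}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.5]
\cells{gray!20}{-1/0,0/0,1/0,1/1,2/1,2/2,-1/1,-2/1,-2/2}
\node at (0.5,-1) {$\cP$};
\begin{scope}[xshift=10cm]
\cells{gray!20}{-1/0,0/0,1/0,1/1,2/1,2/2,-1/-1,-2/-1,-2/-2}
\node at (1.5,-1) {$\cP'$};
\end{scope}
\end{tikzpicture}
\caption{The same rook complex and different Betti numbers.}
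\label{fig:SU}
\end{figure}

\section{Level property of simple thin polyominoes}

\noindent In this section we study the coefficient of $t^n$ in $B_\cP$. We call a block \emph{loose} if it contains a single cell, and \emph{full} otherwise.

\begin{lemma}\label{lem:full}
Let $\cB$ be a full block.
\begin{enumerate}
\item Each cell of $\cB$ has exactly one neighbour outside $\cB$, and these neighbours lie alternately on the two sides of $\cB$.
\item A block which meets $\cB$ in a cell other than an end cell of $\cB$ is loose.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each cell has at least one such neighbour. By thinness, two consecutive cells cannot have neighbours on the same side.

(2) If $C$ is not an end cell of $\cB$, then its neighbour outside $\cB$ is single, again by thinness.
\end{proof}

By Lemmas \ref{lem:tree} and \ref{lem:full}, the intersection graph of the full blocks is a disjoint union of paths.

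\begin{defn}
A \emph{chain} of $\cP$ is a connected component $\cB_1,\dots,\cB_k$ of this graph, listed in order. Its \emph{length sequence} is $(\ell_1,\dots,\ell_k)$, where $\ell_i$ is the length of $\cB_i$. The chain is \emph{good} if one of the following holds:
\begin{enumerate}
\item $k=1$;
\item $k=3$ and $\ell_2\le3$;
\item $k=5$, $\ell_2=\ell_4=2$ and $\ell_3$ is even.
\end{enumerate}
\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.5]
\cells{gray!55}{0/0,1/0,2/0,0/1,2/1}
\cells{white}{-1/1,3/1,1/-1}
\node at (1.5,-2) {$(2,3,2)$};
\begin{scope}[xshift=8cm]
\cells{gray!55}{0/0,1/0,2/0,3/0,0/1,3/-1}
\cells{white}{-1/1,1/-1,2/1,4/-1}
\node at (2,-2) {$(2,4,2)$};
\end{scope}
\begin{scope}[xshift=18cm]
\cells{gray!55}{-1/0,0/0,1/0,1/1,2/1,-1/1,-2/1}
\cells{white}{2/2,-2/2,0/-1}
\node at (0.5,-2) {$(2,2,3,2,2)$};
\end{scope}
\end{tikzpicture}
\caption{Three chains, shaded. Only the first is good.}
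\label{fig:chains}
\end{figure}

Fix a root and expand the formula of Theorem \ref{thm:betti} by distributivity. A \emph{run} is a choice of one term at every step: first at each cell, from the leaves to the root, then in the product at the root, and finally in the evaluation. A run assigns a state to the back of every cell, and it contributes one monomial to $B_\cP$. All the coefficients are positive, so there is no cancellation.

The \emph{charge} of the state $\kappa^\varepsilon z^d$ is $d-\varepsilon$. We write $N$ for either of the two states $z^{-1}$ and $\kappa$ of charge $-1$, and $\alpha$ for any state $\alpha_v$. Put
\[
\nu(\kappa^\varepsilon z^d)=\varepsilon+[d<\varepsilon],\qquad \nu(\alpha)=1,
\]
where the bracket is $1$ if the condition holds and $0$ otherwise. The \emph{weight} of a term $t^iw^jX$ is $i+\nu(X)$.

Two states are \emph{merged} in three situations: the two side states of a cell, a plain front state with a term of $T_c$, and the two states at the root. Two side states $\kappa^{\varepsilon_i}z^{d_i}$ merge into the formal symbol $\kappa^cz^d$ with $d=d_0+d_1$, and we define its charge and $\nu$ by the same formulas.

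\begin{lemma}\label{lem:tight}
In a run which contributes to $t^n$, every state other than $\alpha$ has charge at least $-1$. These runs are exactly those which obey the following rules, where powers of $t$ and positive coefficients are omitted.
\begin{enumerate}
\item[(a)] Two states other than $\alpha$ can be merged if their charges are both non-negative, or are $-1$ and $0$. The charges add. A state $\alpha_v$ can be merged with a state of non-negative charge, giving $\alpha_v$, or with $\alpha_v$, giving $w^{-1}\alpha_v$. No other merge is allowed.
\item[(b)] If the front state is plain, it is merged with an \emph{output}, which is obtained from the merged side states as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{merged sides}&\text{output}\\ \hline
\text{charge }-1&z\kappa\\
\text{charge }0&z\text{ if }c=0;\quad w\alpha\text{ if }c=1;\quad w\kappa\text{ if }c=2\\
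\text{positive charge}&w\cdot1\ \text{ or }\ wN\\
\afar&1\\
\anear&\kappa\ \text{ or }\ z\kappa
\end{array}
\]
In the third line, $N=z^{-1}$ if the sides merge to $z$, and $N=\kappa$ otherwise.
\item[(c)] Let the front state be $\kappa z^a$, and let the sides merge to $g$. If $g=1$, then $a\ge1$ is required and the result is $z^a$. If $g=z^d$ with $d\geq1$, the result is $wz^{a-1}$; for $d\geq2$ it can also be $w\kappa z^a$. The result is $z^{a-1}$ for $g=\afar$, and it is $\kappa z^a$ for $g=z^{-1}$ or $g=\anear$.
\item[(d)] The evaluation uses a term of $\ev(X)$ of degree $\nu(X)$ in $t$. Such a term exists and has the factor $w$ if $X$ has positive charge. It exists and has no factor $w$ if $X=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:relations}, every term obtained by merging $X$ and $X'$ has weight at most $\nu(X)+\nu(X')$. For states of charges $\chi,\chi'$, this is the inequality $[\chi+\chi'<0]\le[\chi<0]+[\chi'<0]$. When the side states are $\alpha$ and $\kappa z^d$, we count the factor $u^c=u$ in the merge, in accordance with $\kappa\alpha=u\alpha$.

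Table \ref{tab:T} gives the following upper bounds for the weights of the terms:
\[
T_c(z^d):\ 1+[d<c],\qquad T_c(\alpha):\ 2,\qquad z^aT_*(g):\ \nu(g)+[a\le0].
\]
Hence every term of $\Phi(X;X_0,X_1)$ has weight at most $1+\nu(X)+\nu(X_0)+\nu(X_1)$. Moreover $\ev(X)$ has degree at most $\nu(X)$ in $t$. Terminal edges have weight $0$, and there are $n$ cells. So a run contributes to $t^n$ if and only if equality holds at every step.

For states of charge at least $-1$, the cases of equality in \eqref{eq:relations} and in Table \ref{tab:T} are those listed in (a), (b) and (c). They produce no state of charge smaller than $-1$, so the first assertion follows by induction. Part (d) is read from Definition \ref{def:algebra}.
\end{proof}

We call these runs \emph{tight}. Thus $K[\cP]$ is level if and only if all tight runs have the same exponent of $w$.

\begin{disc}\label{disc:runs}
Choose the root between two cells of a loose block $\cL$. Such a block exists, because a leaf of the adjacency tree is a single cell. Every other block $\cB$ has an \emph{exit}, its cell nearest to the root, and $\cB$ crosses the sides of that cell. States travel from the two ends of $\cB$ towards the exit, where they are merged; one of the two halves may be empty, with state $1$. The result is the \emph{final state} of $\cB$. We \emph{credit} to $\cB$ the factor $w$, if any, produced at its exit by (b) or (c). The final state of $\cL$ is the merge at the root, and we credit to $\cL$ the factor in (d). Apart from the credits, the exponent of $w$ changes only when two states $\alpha$ are merged.

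\emph{Loose blocks.} Suppose that no state $\alpha$ occurs along a loose block. By (a), (b) and (c), the charge is positive after a single cell, and it then stays positive. So the final state has positive charge. The block is credited $w$, and it does not output $\alpha$.

\emph{Chains.} The \emph{exit of a chain} is its cell nearest to the root. This cell lies in a loose block, and it is an end cell of that block by Lemma \ref{lem:full}(1). The other cells of the chain which lie in a loose block are called \emph{attachments}. Suppose that the loose blocks at the attachments have final states of positive charge. Then a state passing through an attachment changes by one of the moves
\begin{equation}\label{eq:A}
1\to1\text{ or }N,\qquad N\to N,\qquad z\to z,\qquad z\kappa\to1\text{ or }z\kappa,\qquad\alpha\to\alpha .
\end{equation}
All these moves are always available, except possibly $z\kappa\to z\kappa$. If the exit of a full block $\cB_i$ is one of its end cells, then its final state and its output are related by
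\begin{equation}\label{eq:B}
1\to z,\qquad N\to z\kappa,\qquad z\to w\cdot1\text{ or }wN,\qquad z\kappa\to w\alpha,\qquad
\alpha\to\begin{cases}1&\ell_i\text{ even},\\ \kappa\text{ or }z\kappa&\ell_i\text{ odd}.\end{cases}
\end{equation}
To see the last rule, note that $\alpha$ is created at the other end cell of $\cB_i$, on the side where the previous block is attached. It stays on that side of $\cB_i$. By Lemma \ref{lem:full}(1), it is $\anear$ at the exit exactly when $\ell_i$ is odd. For the same reason, two states $\alpha$ created at the two ends of a full block of even length have product zero.
\end{disc}

\begin{thm}\label{thm:level}
Let $\cP$ be a simple thin polyomino. Then $K[\cP]$ is level if and only if every chain of $\cP$ is good.
\end{thm}

\begin{proof}
The case of one cell is trivial, so let $n\geq2$.

\emph{Assume that every chain is good}, and fix a tight run. We prove the following by induction from the leaves. Every loose block has a final state of positive charge. Every chain with $k=2r+1$ blocks is credited $w^r$ in total, does not output $\alpha$, and does not merge two states $\alpha$.

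For a loose block this follows from Discussion \ref{disc:runs}, since by induction no $\alpha$ is output into it. Consider a chain whose exit lies in $\cB_j$. Reversing the chain if necessary, we assume $j\geq r+1$. For $i<j$, let $O_i$ be the output of $\cB_i$, multiplied by the credits of $\cB_1,\dots,\cB_i$. From \eqref{eq:A} and \eqref{eq:B} we obtain, whenever these outputs are defined,
\begin{align*}
O_1&\in\{z,z\kappa\},\\
O_2&\in w\{1,N,\alpha\}\ \text{ if }\ell_2=2,\qquad O_2\in w\{1,N,\alpha\}\cup\{z\}\ \text{ if }\ell_2=3,\\
O_3&\in w\{1,z,z\kappa\}\quad\text{and}\quad O_4\in w^2\{1,N,\alpha\}\cup\{wz\}\ \text{ if }k=5 .
\end{align*}
If $j<k$, the exit of the chain is not an end cell of $\cB_j$, so $\ell_j\geq3$. This leaves three cases.
\begin{itemize}
\item[Case 1] Let $j=k$. By \eqref{eq:A}, one half of $\cB_k$ reaches the exit in $w^r\{1,N,\alpha\}$, or as $w^{r-1}z$ with $r\geq1$. The other half reaches it in $\{1,N\}$. By (a), the final state is again in $w^r\{1,N,\alpha\}$ or is $w^{r-1}z$. By (b), the output is $w^r$ times a state other than $\alpha$.
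\item[Case 2] Let $k=3$ and $j=2$. Then $\ell_2=3$, and both halves are in $\{z,z\kappa\}$. The final state is $z^2$, $\kappa z^2$ or $\kappa^2z^2$. So the output is in $w\{1,N\}$.
\item[Case 3] Let $k=5$ and $j=3$. Both halves are in $w\{1,N,\alpha\}$. They are not both $w\alpha$, because $\ell_3$ is even. So the final state is in $w^2\{1,N,\alpha\}$, and the output is $w^2$ times a state other than $\alpha$.
\end{itemize}
This completes the induction. The exponent of $w$ is the number of loose blocks plus the sum of the numbers $r$ over the chains. It does not depend on the run, so $K[\cP]$ is level.

\smallskip
\emph{Assume that a chain $\cB_1,\dots,\cB_k$ is not good.} Let $\cL$ be the loose block through the end cell of $\cB_k$ which is not in $\cB_{k-1}$, and place the root in $\cL$. We construct two tight runs with different exponents of $w$.

At every cell outside the chain and $\cL$, we choose the output $z$ or $w\cdot1$. All the states there are then of the form $z^d$ with $d\geq0$. So the rules (a) and (b) are obeyed, and Discussion \ref{disc:runs} applies to the chain. By \eqref{eq:A} and \eqref{eq:B}, any initial sequence of moves in the chain can be continued to its exit, in such a way that the output of the chain is not $N$. Such an output can be carried along $\cL$ to a tight run, by (a)--(d). The block $\cL$ is credited $w$, unless this output is $\alpha$. The credits of the blocks outside the chain and $\cL$ do not depend on these choices.

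We call each of the following events a \emph{loss}: the move $z\kappa\to1$ in \eqref{eq:A}, the move $\alpha\to1$ or $\alpha\to\kappa$ in \eqref{eq:B}, and an output $\alpha$ into $\cL$. We claim that in a run with $\lambda$ losses, the chain and $\cL$ together are credited the exponent
\begin{equation}\label{eq:loss}
1+\Big\lfloor\frac{k-\lambda}{2}\Big\rfloor .
\end{equation}
Let $a$ be the exponent credited to the chain so far. Let $\varphi$ be $1$ if the current state is $z$ or $z\kappa$, and $0$ otherwise. The number $2a+\varphi$ starts at $0$. A move \eqref{eq:A} preserves it and a move \eqref{eq:B} raises it by one, except that at a loss the change is smaller by one. If the output of the chain is not $\alpha$, then at the end $2a+\varphi=k-\lambda$, and the total exponent is $a+1$. If it is $\alpha$, then $2a=k-\lambda+1$, and the total exponent is $a$. This proves \eqref{eq:loss}.

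There is a run without losses, which uses only the states $1$ and $z$ in the chain. So it suffices to find a run with at least one loss if $k$ is even, and with at least two losses if $k$ is odd. We use the following observation.

\smallskip
\noindent$(*)$ \emph{If $\cB_j$ has final state $N$, and $k-j$ is odd, then the run can be continued with a further loss.}
\smallskip

\noindent Indeed, $\cB_j$ outputs $z\kappa$. If $\ell_{j+1}\geq3$, we use $z\kappa\to1$ at the next cell. Otherwise $\cB_{j+1}$ outputs $\alpha$, which is a loss if $j+1=k$. If $j+1<k$, then $j+2<k$, and we may use $\alpha\to1$ or $\alpha\to\kappa$ at the exit of $\cB_{j+2}$.

We start with the move $1\to N$ at the first cell of $\cB_1$, so that $\cB_1$ has final state $N$. If $k$ is even, $(*)$ gives a loss. Let $k$ be odd. Then $z\kappa$ enters $\cB_2$, and one of the following holds because the chain is not good.
\begin{itemize}
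\item $\ell_2\geq4$. We use $z\kappa\to1\to N$ in $\cB_2$.
\item $k\geq5$ and $\ell_2=3$. We use $z\kappa\to1$ in $\cB_2$, then the state $z$ in $\cB_3$ and the state $N$ in $\cB_4$.
\item $k\geq5$, $\ell_2=2$ and $\ell_3$ is odd. The state in $\cB_3$ is $\alpha$. We use $\alpha\to\kappa$, so the state in $\cB_4$ is $N$.
\item $k\geq5$, $\ell_2=2$, $\ell_3$ is even and $\ell_4\geq3$. We use $\alpha\to1$ at the exit of $\cB_3$, and $1\to N$ in $\cB_4$.
\item $k\geq7$, $\ell_2=\ell_4=2$ and $\ell_3$ is even. We use $\alpha\to1$ at the exit of $\cB_3$, then the states $1,z,N$ in $\cB_4,\cB_5,\cB_6$.
\end{itemize}
In each case, after one loss, a block $\cB_j$ with $j$ even has final state $N$. Then $(*)$ gives a second loss. Hence $K[\cP]$ is not level.
\end{proof}

\begin{rmk}
In a path polyomino every full block has length two. A chain of $k$ blocks, together with the two loose blocks at its ends, is a stair of length $k+2$ in the sense of \cite{RRS}. So Theorem \ref{thm:level} recovers the result of that paper that the obstructions are the stairs of length $4$, $6$ or at least $8$. For general simple thin polyominoes the number of blocks in a chain is not enough, as Figure \ref{fig:chains} shows.
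\end{rmk}

\begin{coro}
For a simple thin polyomino $\cP$, the level property of $K[\cP]$ depends only on the rook complex of $\cP$. The Cohen-Macaulay type is not determined by the rook complex.
\end{coro}

\begin{proof}
For $n\geq2$, the blocks are the maximal sets of cells no two of which form a face of the rook complex. So the rook complex determines the chains and their length sequences. The second claim is Example \ref{exa:SU}.
\end{proof}

The proof of Theorem \ref{thm:betti} relies on the adjacency graph being a tree. The first case beyond it includes the thin frame polyominoes of \cite{JN}.

\begin{question}
Let $\cP$ be a thin polyomino with exactly one hole. Are the graded Betti numbers of $K[\cP]$ independent of $K$, and are they given by a cyclic version of the recursion of Definition \ref{def:F}?
\end{question}

\end{document}
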